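\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}
\counterwithin{section}{part}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sJ}{\mathscr J}
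\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\aut}{\mathrm{aut}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGSp}{PGSp}

\title{Abstract Automorphicity and Bernstein Decomposition\\ for Reductive Groups over Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dor constructed an Abelian category of abstractly automorphic representations of $\GL(2)$ over a function field of odd characteristic. He showed that it has a Bernstein decomposition and an adjoint pair of parabolic restriction and induction functors. We extend these results to every connected reductive group over every global field, number fields included.

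The simple objects of our category are the irreducible automorphic representations, and its blocks are indexed by linkage classes of cuspidal data. For $\GL(n)$ these are the inertial classes, and the center of the category is the ring of all regular functions on the space of cuspidal data.

Two features of $\GL(2)$ do not persist. For a split simple group, automorphic restriction along a proper parabolic subgroup preserves finite length exactly when that subgroup is a Borel. For a split adjoint group over $\QQ$, the blocks are indexed by inertial classes exactly in type $A$.
\end{abstract}

\tableofcontents

\part{Introduction}

Let $G$ be a connected reductive group over a global field $F$. Its irreducible automorphic representations are the irreducible subquotients of the space $\cA_G$ of automorphic forms. Are they the simple objects of an Abelian category with the structure familiar from $p$-adic groups? One would like parabolic induction and restriction functors, a decomposition into blocks, and a center consisting of functions of the cuspidal support.

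For $G=\GL_2$ over a function field of odd characteristic, Dor answered this question in \cite{Dor20,Dor21}. His category consists of modules over an algebra of automorphic functions, with respect to a monoidal structure that comes from the theta correspondence. The main results of \cite{Dor21} are that parabolic induction lands in this category, and that the category decomposes according to cuspidal support. Section~I.2 of that paper speculates about $\GL_n$ over function fields.

We answer the question for all $G$ and all $F$. Our starting point is that Dor's category is the smallest one that contains $\cA_G$ and is closed under products and subquotients. This description needs no monoidal structure. It also works over number fields, once representations are allowed to vary holomorphically with the infinitesimal character.

\section{Summary of Results}\label{sect:summary}

We collect the statements here, each with a pointer to its proof.

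\subsection{Basic Properties}

Over a function field, $\Mod(G)$ is the category of smooth $G(\A)$-modules. Over a number field, it is the category of analytic sheaves of $(\mathfrak g,K_\infty)\times G(\A_f)$-modules on the space of infinitesimal characters (Definition~\ref{def:ambient}). In both cases it contains $\cA_G$, and the admissible representations form a full subcategory.

\begin{definition}
For a class $\mathcal X$ of objects of $\Mod(G)$, let $\langle\mathcal X\rangle$ be the smallest full subcategory containing $\mathcal X$ and closed under products and subquotients. The category of \emph{abstractly automorphic representations} is
\[
\Mod^\aut(G)=\langle\cA_G\rangle.
\]
\end{definition}

\begin{theorem}[Corollary~\ref{cor:basic}, Theorems~\ref{thm:length} and~\ref{thm:dor}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The subcategory $\Mod^\aut(G)$ is closed under limits, colimits and subquotients. Over a function field it is also closed under contragredients, and equals $\langle\cS_G\rangle$, where $\cS_G=C_c^\infty(G(F)\backslash G(\A))$.
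\item An object of finite length is abstractly automorphic if and only if it is a subquotient of $\cA_G^{\oplus n}$ for some $n$. In particular, the simple objects are the irreducible automorphic representations.
\item For $\GL_2$ over a function field of odd characteristic, $\Mod^\aut(G)$ is Dor's category.
\end{enumerate}
\end{theorem}

\begin{warning}
Over a number field, plain $(\mathfrak g,K_\infty)\times G(\A_f)$-modules would not do. Take $\GL_1$ over $\QQ$. The functions $s,2^s,3^s,5^s,\dots$ are algebraically independent, so the unramified Hecke algebra acts faithfully on the sum of the characters $|\cdot|^s$. Products and subquotients of these characters therefore produce every character $\prod_v|\cdot|_v^{s_v}$.
\end{warning}

\subsection{Automorphic Parabolic Induction and Restriction}

Let $P=MN$ be a standard parabolic subgroup, and let $i_P$ be normalized parabolic induction.

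\begin{theorem}[Theorems~\ref{thm:ind}, \ref{thm:adm} and~\ref{thm:infinite}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item The functor $i_P$ restricts to an exact functor
\[
i_P^\aut\colon\Mod^\aut(M)\to\Mod^\aut(G),
\]
which has a left adjoint $r_P^\aut$.
\item The functor $r_P^\aut$ preserves finitely generated admissible modules. If $P$ is minimal, it sends them to modules of finite length.
\item Suppose that $G$ is split with connected Dynkin diagram, and $P\neq G$. Then $r_P^\aut$ preserves finite length if and only if $P$ is a Borel subgroup.
\end{enumerate}
\end{theorem}

Preservation of finite length is among the properties proposed for $\GL_n$ in \cite[\S I.2]{Dor21}. It fails for every $n\geq3$, however the category is constructed (Remark~\ref{rem:any}).

\subsection{Bernstein Decomposition}

A \emph{cuspidal datum} $(M,\sigma)$ consists of a standard Levi subgroup $M$ and the isomorphism class of an irreducible cuspidal automorphic representation $\sigma$ of $M$, not necessarily unitary. Let $X_M$ be the group of quasi-characters of $M(\A)/M(\A)^1$. It is a complex vector space for number fields and an algebraic torus for function fields. We call a function on it \emph{regular} if it is holomorphic in the first case and algebraic in the second.

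A \emph{family} is the set of twists $(M,\sigma_x)$, $x\in X_M$, of one datum. Its \emph{members} are the representations $i_P(\sigma_x)$. An \emph{inertial class} is a conjugacy class of families.

\begin{definition}
\emph{Linkage} is the equivalence relation on families generated by having members with a common constituent, that is, a common irreducible subquotient.
\end{definition}

Conjugate data induce representations with the same constituents. Hence each linkage class is a union of inertial classes.

\begin{theorem}[Section~\ref{sect:blocks}]\label{thm:C}
There is a canonical decomposition over the linkage classes,
\[
\Mod^\aut(G)=\prod_b\Mod_b(G).
\]
Each factor is indecomposable, and its simple objects are the constituents of the members of the families in $b$. It is killed by all $r_P^\aut$ with $P\neq G$ if and only if $b$ is a single family with $M=G$.
\end{theorem}

Let $\Omega_G$ be the set of conjugacy classes of cuspidal data. Write $\cO(\Omega_G)$ for the ring of functions on it that are regular on every family.

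\begin{theorem}[Section~\ref{sect:center}]\label{thm:D}
Let $G=\GL_n$, over any global field. Then the linkage classes are the inertial classes, and the center of $\Mod^\aut(G)$ is $\cO(\Omega_G)$.
\end{theorem}

For other groups, linkage cannot be avoided.

\begin{theorem}[Subsection~\ref{subsect:linked}]\label{thm:E}
Let $G$ be split and adjoint over $\QQ$. The linkage classes are the inertial classes if and only if $G$ is a product of groups $\PGL_n$.
\end{theorem}

When two distinct inertial classes are linked, no full subcategory closed under subquotients can have a decomposition that puts each $i_P(\sigma)$ in a factor indexed by its inertial class. This supports Dor's doubt about full faithfulness beyond $\GL_n$, expressed in the introduction to \cite{Dor20}.

\section{Earlier Work and Scope}

The shape of our statements is taken from \cite{Dor21}, and through it from \cite{Ber84}. Langlands proved that the irreducible automorphic representations are the constituents of the $i_P(\sigma)$ \cite{Lan79}. Our use of constant terms and of derivatives of Eisenstein series follows his. The decomposition of the single module $\cA_G$ by cuspidal support is in \cite{MW95,FS98}.

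The idea of separating parts of the spectrum by Hecke operators and functions of the infinitesimal character appears in \cite{LV07,BLZZ21}, and for function fields in \cite{CX21}. Finiteness of spaces of automorphic functions over Hecke algebras is studied in \cite{YZ17,Xue20}. For $\GL_2$ over function fields, the Eisenstein case of the surjectivity in Theorem~\ref{thm:D} appears in \cite[\S III.4]{Dor21}; see also \cite[Lemma~4.2]{YZ17}. Our proof is an infinitesimal form of the argument of Jacquet and Shalika \cite{JS81}. Theorem~\ref{thm:E} relies on known cusp forms on $\PGSp_4$ and $G_2$, and on the element-conjugacy phenomenon of \cite{Lar94}.

We do not extend Dor's monoidal structure, which he does not expect for general groups, or the right-lax structure on induction. We also do not list the linkage classes for a general group. That would include deciding which cuspidal representations are constituents of induced ones.

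\section{Structure of the Paper}

Part~\ref{part:families} studies the subcategory generated by a set of families, by commutative algebra. Part~\ref{part:global} identifies $\Mod^\aut(G)$ with one of these subcategories and deduces the theorems above.

\part{Theory of Families}\label{part:families}

\section{Prerequisites}

This section sets up the ambient category and parabolic induction on it.

\subsection{The Ambient Category}

Fix a minimal parabolic subgroup of $G$, a Levi factor of it, and a maximal compact subgroup $K\subseteq G(\A)$ in good position \cite[I.1.4]{MW95}. Let $\cH$ be the global Hecke algebra \cite{BJ79}. A \emph{$G$-module} is a non-degenerate $\cH$-module. Thus it is a smooth $G(\A)$-module for function fields, and a $(\mathfrak g,K_\infty)\times G(\A_f)$-module for number fields.

A \emph{level} is the idempotent $e\in\cH$ of a finite set of irreducible representations of $K$. Every $h\in\cH$ satisfies $h=ehe$ for some level. A $G$-module $V$ is \emph{admissible} if every $eV$ is finite-dimensional.

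Let $\fz_G$ be the center of $U(\mathfrak g)$ for number fields, and the Bernstein center at a fixed place $v_0$ for function fields. A $G$-module is \emph{$\fz$-finite} if each vector is killed by an ideal of finite codimension in $\fz_G$. Admissible modules and $\cA_G$ are $\fz$-finite.

\begin{definition}\label{def:ambient}
For a number field, let $\Lambda_G$ be the complex manifold of characters of $\fz_G$, let $\cO$ be its sheaf of holomorphic functions, and put $\sH=\cO\otimes_{\fz_G}\cH$. For a function field, let $\Lambda_G$ be a point and put $\sH=\cH$. In both cases, $\Mod(G)$ is the category of sheaves of $\sH$-modules on $\Lambda_G$ with non-degenerate stalks.
\end{definition}

This is a Grothendieck category, in which $e\prod V_j=\prod eV_j$. Sections are always taken to be $K$-finite.

Over a number field, a $\fz$-finite module $V$ is the sum of its generalized eigenspaces $V_\lambda$. A germ at $\lambda$ acts on each vector of $V_\lambda$ through a Taylor polynomial. We identify $V$ with $\cO\otimes_{\fz_G}V$, which is the sum of the skyscraper sheaves with stalks $V_\lambda$. In this way the $\fz$-finite modules form a full subcategory of $\Mod(G)$, closed under subquotients.

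\subsection{Parabolic Induction}

\begin{recollection}
The Jacquet functor $r_P$ on $G$-modules takes co-invariants under $N$ (under its Lie algebra at infinite places) and twists by $\delta_P^{-1/2}$. Its right adjoint is normalized induction $i_P$; see \cite[XI.2]{KV95} for the infinite places. Induction is transitive, and
\begin{equation}\label{eq:compact}
e\,i_P(W)=\bigoplus_\tau\tau\otimes\Hom_{K\cap P(\A)}(\tau,W),
\end{equation}
where $\tau$ runs over the $K$-types in $e$. Both functors are compatible with the Harish-Chandra homomorphism $\fz_G\to\fz_M$, which defines a finite map of varieties (see \cite[\S2]{BDK86} for the Bernstein center).
\end{recollection}

Let $p\colon\Lambda_M\to\Lambda_G$ be this finite map for number fields, and the map of points for function fields. For $V\in\Mod(M)$, define $i_PV\in\Mod(G)$ by $(i_PV)(U)=i_P(V(p^{-1}U))$. By \eqref{eq:compact}, this commutes with products and has stalks
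\[
(i_PV)_\lambda=\bigoplus_{p(\mu)=\lambda}i_P(V_\mu).
\]
So $i_P$ preserves all limits and colimits, and it has a left adjoint $r_P$ by the adjoint functor theorem. On $\fz$-finite modules these are the usual functors. For $r_P$, this follows by adjunction from the fact that $i_P$ commutes with global sections.

\section{Subcategories Generated by Families}

Here we show that the subcategory generated by a set of families is cut out by an ideal, with a quotient that is finite over a Noetherian ring at each level.

\begin{construction}
Let $c$ be a family, with base point $(M,\sigma)$. Let $\kappa\colon X_M\to\Lambda_G$ send $x$ to the infinitesimal character of $i_P(\sigma_x)$; for function fields $\kappa$ is constant. By \eqref{eq:compact}, all members of $c$ are realized on one space, where each element of $\cH$ acts by a matrix depending regularly on $x$. We obtain an object $I_c\in\Mod(G)$ with
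\[
I_c(U)=i_P(\sigma)\otimes\cO_{X_M}(\kappa^{-1}U),
\]
where $\cO_{X_M}$ denotes regular functions. Its stalk is $I_{c,\lambda}=i_P(\sigma)\otimes R_{c,\lambda}$, with $R_{c,\lambda}=(\kappa_*\cO_{X_M})_\lambda$. For $x\in X_M$ and $k\geq1$, it has the admissible quotient
\[
I_c[x,k]=i_P(\sigma\otimes\cO_{X_M}/\fm_x^k).
\]
This quotient is an iterated extension of copies of $i_P(\sigma_x)$.
\end{construction}

Given a level $e$ and $\lambda\in\Lambda_G$, put $Z=\cO_\lambda$ for number fields and $Z=e\fz_G$ for function fields. In the second case $Z$ is a finitely generated algebra \cite{Ber84}. In both cases it is Noetherian, its maximal ideals have residue field $\CC$, and it maps to the center of $e\sH_\lambda e$.

\begin{lemma}\label{lem:finite}
Fix $e$ and $\lambda$.
\begin{enumerate}
\item There is a neighborhood of $\lambda$ on which all but finitely many of the $eI_c$ vanish.
\item If $eI_c\neq0$, then $Z$ acts on $eI_{c,\lambda}$ through a finite homomorphism $Z\to R_{c,\lambda}$. Over a number field, $eI_c$ is a coherent $\cO$-module.
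\end{enumerate}
\end{lemma}

\begin{proof}
If $eI_c\neq0$, then by \eqref{eq:compact} the representation $\sigma$ contains one of finitely many types of $K\cap M(\A)$.

Let $F$ be a function field. Up to twist, there are finitely many such $\sigma$, by Harder's theorem on the support of cusp forms \cite[I.2.9]{MW95}. For (2), let $L$ be the Levi subgroup in the supercuspidal support of $\sigma_{v_0}$. The center of $M(F_{v_0})$ has image of finite index in $M(\A)/M(\A)^1$. So restriction from $X_M$ to the torus of unramified characters of $L(F_{v_0})$ has finite kernel, and is a finite morphism. That torus is in turn finite over the corresponding Bernstein component of $G(F_{v_0})$.

Let $F$ be a number field. The map $\kappa$ is an affine embedding into the dual of a Cartan subalgebra, followed by the quotient by the Weyl group. It is therefore finite, which gives (2).

For (1), normalize $\sigma$ to be trivial on the usual central complement $A_M^\infty$ of $M(\A)^1$. The infinitesimal character of $\sigma_x$ is the sum of that of $\sigma$ and of $x$, and these lie in complementary subspaces. Thus, if $\kappa(X_M)$ meets a given compact set, the infinitesimal character of $\sigma$ is bounded. Choose in each such $\sigma$ a unit vector $\phi_\sigma$ of one of the given types. The Laplacian has bounded eigenvalues on these vectors, so their first derivatives are bounded in $L^2$. Hence some test function $f$ satisfies $\|f\phi_\sigma-\phi_\sigma\|<1/2$ for all of them. But the $\phi_\sigma$ are orthonormal, and $f$ acts compactly on $L^2_{\mathrm{cusp}}(A_M^\infty M(F)\backslash M(\A))$. So there are finitely many $\sigma$.
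\end{proof}

\begin{definition}
For a set $C$ of families, let $\Mod_C(G)=\langle\mathcal X\rangle$, where $\mathcal X$ is the set of members of the families in $C$. Let $\sJ_C\subseteq\sH$ be the sheaf of sections annihilating all $I_c$ with $c\in C$.
\end{definition}

By Lemma~\ref{lem:finite}, a germ $h=ehe$ that kills all the stalks $I_{c,\lambda}$ kills all the $I_c$ near $\lambda$. Therefore $\sJ_{C,\lambda}=\bigcap_{c\in C}\Ann I_{c,\lambda}$, and we have an inclusion of finite $Z$-algebras
\begin{equation}\label{eq:order}
A:=e(\sH/\sJ_C)_\lambda e\ \subseteq\ E:=\prod_{c\in C}\End_{R_{c,\lambda}}(eI_{c,\lambda}).
\end{equation}

\begin{remark}\label{rem:ann}
Let $V,W$ be skyscrapers at $\lambda$, and suppose that $\Ann W\subseteq\sH_\lambda$ kills $V$. Then $V\in\langle W\rangle$. Indeed, $V$ is a quotient of a sum of modules $(\sH_\lambda/\Ann W)e$, each of which embeds in $\prod_{w\in eW}W$, and a sum embeds in the corresponding product.
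\end{remark}

\begin{proposition}\label{prop:ideal}
An object lies in $\Mod_C(G)$ if and only if it is killed by $\sJ_C$.
\end{proposition}

\begin{proof}
The objects killed by $\sJ_C$ are closed under products and subquotients. They include the members of each $c\in C$, which are quotients of $I_c$.

Conversely, evaluation embeds $I_c$ in $\prod_x i_P(\sigma_x)$, so $I_c\in\Mod_C(G)$ for $c\in C$. The skyscraper with stalk $I_{c,\lambda}$ is a quotient of $I_c$. If $\sJ_C$ kills $V$, then Remark~\ref{rem:ann}, with $W=\bigoplus_{c\in C}I_{c,\lambda}$, puts the skyscraper with stalk $V_\lambda$ in $\Mod_C(G)$. Finally, $V$ embeds in the product of these skyscrapers.
\end{proof}

\section{Objects of Finite Length}

Taking infinite products could in principle create new simple objects. We now show that it does not.

\begin{proposition}\label{prop:jets}
Let $V\in\Mod_C(G)$ have finite length.
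\begin{enumerate}
\item The object $V$ is an admissible $G$-module.
\item For each level $e$, the $e\cH e$-module $eV$ is a subquotient of a finite sum of modules $eI_c[x,k]$ with $c\in C$.
\item If $V$ is simple, it is a constituent of a member of a family in $C$.
\end{enumerate}
\end{proposition}

We use a standard fact to pass from one level to the whole module.

\begin{lemma}\label{lem:lift}
Let $V,W$ be $G$-modules, and suppose that $e$ kills no non-zero submodule or quotient of $V$. If $eV$ is a subquotient of $eW$ over $e\cH e$, then $V$ is a subquotient of $W$.
\end{lemma}

\begin{proof}
Write $eV=L_1/L_2$ with $L_2\subseteq L_1\subseteq eW$, and let $W'=\cH L_1/\cH L_2$. The module $\cH e\otimes_{e\cH e}eV$ surjects onto both $W'$ and $V$, with kernels killed by $e$. The first kernel therefore maps to zero in $V$. So $V$ is a quotient of $W'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jets}]
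A simple object $V$ is a skyscraper, since it surjects onto the skyscraper of each of its stalks. Then $eV$ is zero or a simple module over the algebra $A$ of \eqref{eq:order}. In particular it is finite over $Z$. By Nakayama's lemma it is killed by a maximal ideal of $Z$, so it is finite-dimensional. Taking extensions gives (1).

For (2), we may assume that $V$ is supported at one point $\lambda$. Let $\fa\subseteq Z$ be an ideal of finite codimension that kills $eV$. The Artin--Rees lemma, applied to \eqref{eq:order}, gives an integer $n$ with
\[
A\cap\fa^nE\subseteq\fa A.
\]
The left side is the annihilator in $A$ of the finite-dimensional module
\[
L=\bigoplus_{c\in C}eI_{c,\lambda}/\fa^neI_{c,\lambda}.
\]
So $eV$ is a finitely generated module over the image of $A$ in $\End_\CC(L)$, and hence a subquotient of a finite sum of copies of $L$. The rings $R_{c,\lambda}/\fa^nR_{c,\lambda}$ are Artinian, so $L$ is a quotient of a finite sum of modules $eI_c[x,k]$. This proves (2).

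If $V$ is simple, choose $e$ with $eV\neq0$. By (2), $eV$ is a composition factor of some $e\,i_P(\sigma_x)$. Lemma~\ref{lem:lift} now gives (3).
\end{proof}

\part{Global Theory}\label{part:global}

\section{Parabolic Induction and Automorphicity}

This section brings in the space $\cA_G$ and proves the following.

\begin{theorem}\label{thm:ind}
The functor $i_P$ restricts to an exact functor $i_P^\aut\colon\Mod^\aut(M)\to\Mod^\aut(G)$, which has a left adjoint.
\end{theorem}

It rests on a second set of generators for the category.

\begin{proposition}\label{prop:gen}
We have $\Mod^\aut(G)=\Mod_C(G)$, where $C$ is the set of all families.
\end{proposition}

We write $\sJ_G$ for the ideal $\sJ_C$ of this set.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
A set $C$ of families for $M$ is also a set of families for $G$. By transitivity, $i_P$ sends members to members. Since it is exact and preserves products,
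\begin{equation}\label{eq:ind}
i_P(\Mod_C(M))\subseteq\Mod_C(G).
\end{equation}
Now apply Proposition~\ref{prop:gen} to $M$ and to $G$. By Proposition~\ref{prop:ideal}, the left adjoint is
\[
r_P^\aut(V)=r_P(V)/\sJ_M\,r_P(V).\qedhere
\]
\end{proof}

The proof of Proposition~\ref{prop:gen} uses two classical results.

\begin{recollection}\label{rec:forms}
\leavevmode
\begin{enumerate}
\item Let $\cA_M^0$ be the space of cusp forms on $M$. The cuspidal components of the constant terms define an embedding $\cA_G\to\bigoplus_P i_P(\cA_M^0)$. Every element of $\cA_M^0$ is a finite sum of products $Q\phi$, where $Q$ is a polynomial on $M(\A)/M(\A)^1$ and $\phi$ lies in an irreducible cuspidal representation \cite[I.3.2--I.3.5]{MW95}.
\item Realize $\sigma$ in $\cA_M^0$. For $\varphi\in i_P(\sigma)$, the Eisenstein series $\mathcal E(\varphi,x)$ is a meromorphic family of automorphic forms on $X_M$. Where it is regular, it defines a map $i_P(\sigma_x)\to\cA_G$. After a local denominator is cleared, its Taylor coefficients are automorphic forms. See \cite[IV.1]{MW95} and \cite{BL24}.
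\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:eis}
Each $eI_c[x,k]$ is a subquotient of a finite sum of copies of $e\cA_G$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_d$ be a basis of $e\,i_P(\sigma)$. The constant term of $\mathcal E(\varphi,y)$ along $P$ is the sum of $\varphi_y$ and of terms indexed by non-trivial Weyl elements \cite[II.1.7]{MW95}. For generic $y$, the center of $M(\A)$ acts on those terms by characters different from its character on $\varphi_y$. So the functions $\mathcal E(\varphi_i,y)$ are linearly independent for some $y$. Hence there are $g_1,\dots,g_d\in G(\A)$ such that the meromorphic function $\det\big(\mathcal E(\varphi_i,y)(g_j)\big)$ is non-zero.

Let $R$ be the ring of germs of holomorphic functions at $x$, with maximal ideal $\fm$, and put $L=e\,i_P(\sigma)\otimes R$. Choose a non-zero $\delta\in R$ that clears the poles of all $\mathcal E(\varphi_i,\cdot)$. Taylor expansion of $\delta\mathcal E$ gives maps of $e\cH e$-modules
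\[
\epsilon_n\colon L\to e\cA_G\otimes R/\fm^n,
\]
where $e\cH e$ acts on the first factor of the target.

Evaluation of $\delta\mathcal E$ at the $g_j$ gives an $R$-linear map $u\colon L\to R^d$. It is injective, because $X_M$ is connected and so its determinant is non-zero. By the Artin--Rees lemma, for large $n$,
\[
\ker\epsilon_n\subseteq u^{-1}(\fm^nR^d)\subseteq\fm^kL.
\]
Thus $eI_c[x,k]=L/\fm^kL$ is a quotient of the image of $\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Translation on polynomials of degree less than $k$ factors through $\cO_{X_M}/\fm_1^k$, where $1\in X_M$ is the trivial character. By Recollection~\ref{rec:forms}(1), $\cA_M^0$ is therefore a quotient of a sum of modules $\sigma\otimes\cO_{X_M}/\fm_1^k$. So $\cA_G$ is a subquotient of a sum of modules $I_c[x,k]$, and lies in $\Mod_C(G)$.

Conversely, let $i_P(\sigma)$ be supported at $\lambda$. By Lemma~\ref{lem:eis}, applied at every level, it is killed by the annihilator of $(\cA_G)_\lambda$. Remark~\ref{rem:ann} shows that it lies in $\langle\cA_G\rangle$.
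\end{proof}

\begin{corollary}\label{cor:basic}
Theorem~\ref{thm:A}(1) holds.
\end{corollary}

\begin{proof}
Closure under limits and colimits follows from Propositions~\ref{prop:ideal} and~\ref{prop:gen}.

Let $F$ be a function field, and put $h^\vee(g)=h(g^{-1})$. If $h$ kills $\cS_G$, then $h^\vee$ kills its contragredient, which contains both $\cS_G$ and $\cA_G$. So $\Ann\cS_G$ is stable under $h\mapsto h^\vee$ and is contained in $\Ann\cA_G$. If $h$ kills $\cA_G$, then $h^\vee\cS_G$ is orthogonal to all cuspidal Eisenstein series. It then vanishes, since for each unitary central character the pseudo-Eisenstein series are dense in $L^2$ \cite[II.1.11--II.1.12]{MW95}.

The two annihilators are thus equal, so $\langle\cS_G\rangle=\langle\cA_G\rangle$ by Remark~\ref{rem:ann}. Stability under $h\mapsto h^\vee$ gives closure under contragredients.
\end{proof}

\section{Decomposition Into Blocks}\label{sect:blocks}

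We prove Theorem~\ref{thm:C} in two steps. The Chinese remainder theorem splits the category, and the action of the center shows that it splits no further.

\begin{proposition}\label{prop:crt}
The natural map $\sH/\sJ_G\to\bigoplus_b\sH/\sJ_b$, with $b$ running over the linkage classes, is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite}(1), a level $e$ lies locally in all but finitely many of the $\sJ_b$. So the map is defined, and it is clearly injective. For surjectivity, it is enough that the ideals $e\sJ_{b,\lambda}e$ of the unital ring $e\sH_\lambda e$ be pairwise comaximal.

If this fails for $b$ and $b'$, the cyclic module $\big(\sH_\lambda/(\sJ_{b,\lambda}+\sJ_{b',\lambda})\big)e$ has a simple quotient. The corresponding skyscraper lies in both $\Mod_b(G)$ and $\Mod_{b'}(G)$. By Proposition~\ref{prop:jets}(3), it links a family in $b$ to a family in $b'$. So $b=b'$.
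\end{proof}

Recall that the center of a category is the ring of endomorphisms of its identity functor.

\begin{proposition}\label{prop:scalar}
Each element $z$ of the center of $\Mod^\aut(G)$ acts on $i_P(\sigma)$ by a scalar $f_z(M,\sigma)$. The map $z\mapsto f_z$ embeds the center in $\cO(\Omega_G)$.
\end{proposition}

\begin{proof}
Fix a family $c$ and a level $e$. Naturality for the maps $I_c\to i_P(\sigma_x)$ shows that $z$ acts on $e\,i_P(\sigma_x)$ by a matrix depending regularly on $x$. We check that this matrix is scalar on a non-empty open subset of $X_M$.

Choose a finite set $S$ of places, outside which $K_v$ is hyperspecial and $e$ and $\sigma$ are unramified. Then
\[
e\,i_P(\sigma_x)\subseteq i_P(\sigma_x)^{K^S}=\bigotimes_{v\in S}i_P(\sigma_{x,v}).
\]
By the Langlands classification \cite[IV.4, XI.2]{BW00}, \cite{Kon03}, each $\sigma_v$ is a quotient of a standard module. If $\operatorname{Re}x$ is far enough in the positive chamber, induction in stages makes each $i_P(\sigma_{x,v})$, $v\in S$, a quotient of a standard module. It then has a unique maximal submodule, and the resulting simple quotient occurs with multiplicity one. Its endomorphisms are therefore scalar, and so are those of the tensor product.

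It follows that $f_z$ is defined and regular on every family. It takes equal values on data whose inductions share a constituent, so it lies in $\cO(\Omega_G)$. The objects killed by $z$ are closed under products and subquotients. Hence $f_z=0$ implies $z=0$, by Proposition~\ref{prop:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Propositions~\ref{prop:ideal} and~\ref{prop:crt} give the decomposition, and Proposition~\ref{prop:jets}(3) gives the simple objects.

A splitting of $\Mod_b(G)$ gives an idempotent $z$ in the center. The function $f_z$ is constant on each family and takes the same value on linked families. So $z$ is $0$ or $1$ on $\Mod_b(G)$, and this factor is indecomposable.

If $b$ contains a datum $(M,\sigma)$ with $M\neq G$, then $r_P^\aut(i_P\sigma)\neq0$ by adjunction. Otherwise all members are irreducible, so $b$ is a single family. In that case \eqref{eq:ind} shows that, for $P\neq G$, the functor $i_P^\aut$ takes values in the other factors. Its left adjoint therefore kills $\Mod_b(G)$.
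\end{proof}

\section{The Center for \texorpdfstring{$\GL(n)$}{GL(n)}}\label{sect:center}

Let $G=\GL_n$. To prove Theorem~\ref{thm:D}, we show that Hecke operators separate both points and tangent vectors of $\Omega_G$.

\begin{recollection}\label{rec:JS}
Two cuspidal data with the same Satake parameters at almost all places are conjugate \cite[II, Theorem~4.4]{JS81}.

Let $\pi,\pi'$ be unitary cuspidal representations of general linear groups, unramified outside $S$. The meromorphic function $L^S(s,\pi\times\widetilde\pi')$ is finite and non-zero at every real $s\geq1$, except for a simple pole at $s=1$ when $\pi\cong\pi'$. See \cite{JS81,Sha81}, and \cite[Appendice~B]{Laf02} for function fields.
\end{recollection}

The first statement already shows that linked families are conjugate.

Let $\omega\in\Omega_G$ consist of distinct cuspidal representations $\sigma_1,\dots,\sigma_t$ with multiplicities $m_1,\dots,m_t$. The nearby data are $\{\sigma_i|\det|^{s_{ij}}\}$, with $1\leq j\leq m_i$. Put
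\[
D_\omega=\CC[[s_{ij}]]^{S_{m_1}\times\dots\times S_{m_t}}=\CC[[p_{ik}:1\leq k\leq m_i]],\qquad p_{ik}=\sum_js_{ij}^k.
\]
Let $S$ be a finite set of places containing the infinite ones and those where $\omega$ ramifies. For $v\notin S$ and $d\geq1$, let $a_i(v^d)$ be the trace of the $d$-th power of the Satake parameter of $\sigma_{i,v}$. By the Satake isomorphism, some spherical Hecke operator at $v$ has eigenvalue
\[
T_{v,d}=\sum_ia_i(v^d)\sum_jq_v^{-ds_{ij}}\in D_\omega.
\]

\begin{lemma}\label{lem:tangent}
The $T_{v,d}$ generate a dense subalgebra of $D_\omega$.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero derivation $\partial\colon D_\omega\to\CC$ at the closed point that kills them all. Put
\[
Q_i(X)=\sum_{k=1}^{m_i}\partial(p_{ik})\frac{X^k}{k!}.
\]
These polynomials have no constant term, and they are not all zero. For $k>m_i$, the element $p_{ik}$ lies in the square of the maximal ideal. Hence
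\[
0=\partial T_{v,d}=\sum_ia_i(v^d)\,Q_i(-d\log q_v).
\]

Write $\sigma_i=\pi_i|\det|^{u_i}$, with $\pi_i$ unitary and $u_i$ real. Renumber so that $Q_1\neq0$, and so that $u_1\leq u_i$ whenever $Q_i\neq0$. Multiply the last identity by $\widetilde a_1(v^d)q_v^{-ds}/d$, where $\widetilde a_1$ refers to $\widetilde\sigma_1$, and sum over $v\notin S$ and $d$. For $\operatorname{Re}s$ large, this gives
\[
\sum_iQ_i\Big(\frac{d}{ds}\Big)\log L^S(s+u_i-u_1,\pi_i\times\widetilde\pi_1)=0.
\]
Each term continues meromorphically, since $Q_i(0)=0$. By Recollection~\ref{rec:JS}, the terms with $i\neq1$ are holomorphic at $s=1$. The first term has a pole there of order $\deg Q_1\geq1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Proposition~\ref{prop:scalar}, it remains to realize a given $f\in\cO(\Omega_G)$ in the center.

Fix $e$ and $\lambda$, and choose $S$ so that $e$ is unramified outside it. Let $R=\prod_cR_{c,\lambda}$, over the finitely many $c$ with $eI_{c,\lambda}\neq0$. Let $\TT\subseteq R$ be generated by the image of $Z$ and by the spherical Hecke eigenvalues outside $S$. By Lemma~\ref{lem:finite}, $\TT$ is Noetherian and $R$ is finite over it.

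We claim that the element $f\in R$ lies in $\TT$. This can be checked after completing at each maximal ideal $\mathfrak n$ of $\TT$. By Recollection~\ref{rec:JS}, all maximal ideals of $R$ above $\mathfrak n$ represent one point $\omega\in\Omega_G$. So $\widehat R_{\mathfrak n}$ is a finite product of copies of $\CC[[s_{ij}]]$. Both $f$ and the elements of $\TT$ depend only on the conjugacy class of a datum, so they lie in the diagonal copy of $D_\omega$. The ring $\widehat\TT_{\mathfrak n}$ is the closure of the image of $\TT$, and equals $D_\omega$ by Lemma~\ref{lem:tangent}. This proves the claim.

So some germ in $e(\sH/\sJ_G)_\lambda e$ acts on every $eI_{c,\lambda}$ as multiplication by $f$. It is unique by \eqref{eq:order}, and it has the same property near $\lambda$ by Lemma~\ref{lem:finite}. These germs therefore glue to a global section $z_e$. By \eqref{eq:order} again, $z_e$ is central in $e(\sH/\sJ_G)e$, and $ez_{e'}=z_e$ whenever $ee'=e$. The $z_e$ thus define an element $z$ of the center with $f_z=f$.
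\end{proof}

\section{Corollaries}

We now complete the proofs of Theorem~\ref{thm:A} and of Theorem~\ref{thm:B}(2).

\subsection{Abstractly Automorphic Objects of Finite Length}

\begin{theorem}\label{thm:length}
Every $V\in\Mod^\aut(G)$ of finite length is a subquotient of $\cA_G^{\oplus n}$ for some $n$.
\end{theorem}

\begin{proof}
Choose a level $e$ that kills no composition factor of $V$. By Proposition~\ref{prop:jets} and Lemma~\ref{lem:eis}, $V$ is a $G$-module and $eV$ is a subquotient of some $e\cA_G^{\oplus n}$. Apply Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Admissibility of Automorphic Parabolic Restriction}

\begin{theorem}\label{thm:adm}
Let $V\in\Mod^\aut(G)$ be a finitely generated admissible $G$-module. Then $W=r_P^\aut(V)$ is a finitely generated admissible $M$-module. If $P$ is minimal, $W$ has finite length.
\end{theorem}

\begin{proof}
By the Iwasawa decomposition, the image of a finite-dimensional $K$-stable generating subspace of $V$ generates $r_P(V)$. The annihilator of $V$ in $\fz_G$ has finite codimension. By finiteness of the Harish-Chandra map, so does the annihilator of $r_P(V)$ in $\fz_M$. Both properties pass to the quotient $W$. In particular, $W$ is supported at finitely many points $\mu\in\Lambda_M$.

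Let $e$ be any level of $M$ that fixes a finite generating set. Each $eW_\mu$ is finitely generated over the algebra $A$ of \eqref{eq:order} for $M$, and hence over $Z$. It is killed by an ideal of finite codimension in $Z$. So $eW$ is finite-dimensional, and $W$ is admissible.

If $P$ is minimal, then $M$ has no proper parabolic subgroup. The simple objects of a block of $\Mod^\aut(M)$ are then the twists of a single $\sigma$, and $e$ kills all of them or none. Each non-zero block component of $W$ has a simple quotient that is not killed by $e$. So $e$ kills no constituent of $W$, and the length of $W$ is at most $\dim eW$.
\end{proof}

\subsection{Comparison With Dor's Category}

\begin{theorem}\label{thm:dor}
Let $G=\GL_2$ over a function field of odd characteristic, and let $\cD\subseteq\Mod(G)$ be the category of \cite{Dor20,Dor21}. Then $\cD=\Mod^\aut(G)$.
\end{theorem}

\begin{proof}
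We use the following results, listed in \cite[\S I.1]{Dor21}. The category $\cD$ contains $\cS_G$ and is closed under products and subquotients. It has a monoidal structure, linear over the center of $\Mod(G)$, whose unit is a submodule of $\cS_G$. It is a product of monoidal categories $\cD_b$ over the inertial classes, and the simple objects of $\cD_b$ are the automorphic representations belonging to $b$.

By Corollary~\ref{cor:basic}, $\Mod^\aut(G)\subseteq\cD$. Comparing simple objects, we see that $\Mod_b(G)\subseteq\cD_b$, and that the unit of $\cD_b$ lies in $\Mod_b(G)$. Consequently, an element of the center of $\Mod(G)$ that kills $\Mod_b(G)$ also kills $\cD_b$.

Fix a family $c\in b$. At each place $v$, the objects of $\cD_b$ then lie in a single local Bernstein block, with center $Z_v$. This block is equivalent to the category of modules over an algebra $H_v$, which is either $Z_v$ or the Iwahori--Hecke algebra \cite{BK99}. The latter is free of rank $4$ over $Z_v$.

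Suppose that $c$ is cuspidal and is a twist of the Steinberg representation at $v$. Then the spherical idempotent $e_+\in H_v$ kills all simple objects of $\cD_b$, and hence all of $\cD_b$. In this case we replace $H_v$ and $Z_v$ by their common quotient $H_v/H_ve_+H_v\cong\CC[t^{\pm1}]$. In every remaining case of rank $4$, some member of $c$ is an irreducible principal series at $v$. The fiber of $H_v$ at the corresponding point is then $M_2(\CC)$.

Let $D$ be the image of $\bigotimes_vZ_v$ in the ring of regular functions on $X_M$, under the action on $I_c$. It is a domain, and $\bigotimes_vZ_v$ acts on $\cD_b$ through it. Since the Azumaya locus is open, each $H_v\otimes_{Z_v}\operatorname{Frac}D$ is central simple.

Let $e=\bigotimes e_v$ be the level of a compact open subgroup with $eI_c\neq0$. The algebra $e_v\cH_ve_v$ acts through the endomorphism algebra $A_v$ of a finitely generated projective $H_v$-module, and $A_v=Z_v$ for almost all $v$. So for $V\in\cD_b$, the algebra $e\cH e$ acts on $eV$ through
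\[
A'=\bigotimes_v(A_v\otimes_{Z_v}D),
\]
with the tensor product taken over $D$. This algebra is projective over $D$, with simple generic fiber. Each of its non-zero ideals therefore contains a non-zero element of $D$. As $eI_c$ is torsion-free over $D$, it is a faithful $A'$-module. Thus $e\sJ_Ge$ kills $eV$ for all such $e$, and $V\in\Mod^\aut(G)$.
\end{proof}

\section{Sharpness}

Theorems~\ref{thm:B} and~\ref{thm:C} speak of admissibility and linkage where the theory of $\GL_2$ has finite length and inertial classes. This section shows that both changes are necessary.

\subsection{Restrictions of Infinite Length}

Together with Theorem~\ref{thm:adm}, the next result proves Theorem~\ref{thm:B}(3).

\begin{theorem}\label{thm:infinite}
Let $G$ be split. Suppose that a simple root $\alpha$ of $M$ is adjacent to a simple root $\beta$ outside $M$. Then $r_P^\aut(\Pi)$ has infinite length for some irreducible automorphic representation $\Pi$.
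\end{theorem}

Let $T$ be the split maximal torus. We view elements of $X^*(T)\otimes\mathbb R$ as positive characters of $T$. For a standard Levi subgroup $L$, write $i^L$ for induction from $T$ to $L$. Choose $\nu_0$ such that
\[
\langle\nu_0,\beta^\vee\rangle=0,\qquad\langle\nu_0,\gamma^\vee\rangle=-1\quad\text{for all simple }\gamma\neq\beta,
\]
and put $\nu=s_\alpha\nu_0$. For $\GL_3$ and $M=\GL_2\times\GL_1$, one can take $\nu_0=(-1,0,0)$ and $\nu=(0,-1,0)$.

\begin{claim}\label{claim:local}
Let $v$ be a finite place at which $K_v$ is hyperspecial.
\begin{enumerate}
\item The spherical constituent $\pi$ of $i^G(\nu)_v$ is a submodule.
\item Every submodule of $i^M(\nu)_v$ that contains the spherical vector is reducible.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Choose irreducible submodules $\pi_v\subseteq i^G(\nu)_v$, spherical for almost all $v$. Then $\Pi=\bigotimes'_v\pi_v$ is a submodule of $i^G(\nu)=i_P(i^M\nu)$, so it is automorphic. The image of the adjoint map $r_P^\aut(\Pi)\to i^M(\nu)$ is $W=\bigotimes'_vW_v$, where $W_v\neq0$ is the image of $\pi_v$ under evaluation at $1$. Almost all $W_v$ contain the spherical vector, and are therefore reducible. So $W$ has infinite length.
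\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:local}]
We work over $F_v$. An \emph{exponent} of a representation is a character occurring in its Jacquet module with respect to the Borel subgroup. By Frobenius reciprocity, an irreducible representation of $L$ embeds in $i^L(\mu)$ exactly when $\mu$ is one of its exponents. Also, $i^L(\nu)$ and $i^L(\nu_0)$ have the same constituents for $L=M,G$.

The spherical constituent of $i^M(\nu_0)$ is one-dimensional, and its only exponent is $\nu_0\neq\nu$. This proves (2).

For a simple root $\gamma$, let $P_\gamma$ be the corresponding parabolic subgroup, with Levi $M_\gamma$ of semisimple rank one. The representation $\tau=i^{M_\beta}(\nu_0)$ is essentially tempered. It is irreducible, since its pullback to $\SL_2$ is induced from the trivial character. By the Langlands classification, $i^G(\nu_0)=i_{P_\beta}(\tau)$ has a unique irreducible submodule, the image of a convergent intertwining integral. That integral is positive on the spherical vector, so the submodule is $\pi$. Hence $r_{P_\beta}(\pi)$ surjects onto $\tau$.

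The Jacquet module of $\tau$ is an extension of $\nu_0$ by itself, which is non-split because $\End(\tau)=\CC$. Its class is a non-zero smooth homomorphism $T(F_v)\to\CC$ that is trivial on the center of $M_\beta$. It is therefore a non-zero multiple of $\log|\beta|$. Let $\varpi$ be a uniformizer. Since $\langle\beta,\alpha^\vee\rangle\neq0$, we conclude that $\alpha^\vee(\varpi)$ does not act by a scalar on the generalized $\nu_0$-eigenspace of the Jacquet module of $\pi$.

Let $Y$ be the direct summand of $r_{P_\alpha}(\pi)$ with cuspidal support $\{\nu_0,\nu\}$. Each composition factor of $Y$ is a character, with exponent $\nu_0$, or a twisted Steinberg representation, with exponent $\nu$. Suppose that $\nu$ is not an exponent of $\pi$. Then only characters occur, so the perfect group $\SL_2(F_v)$ acts trivially on $Y$. The element $\alpha^\vee(\varpi)$ then acts by a scalar on the Jacquet module of $Y$, which is the generalized eigenspace above. This contradiction proves (1).
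\end{proof}

\begin{remark}\label{rem:any}
The argument applies to any full subcategories for $G$ and $M$ that are closed under subquotients and contain the representations induced from automorphic characters of $T$. It also applies to a right adjoint of induction. Indeed, the dual map $i_P(\widetilde W)\to\widetilde\Pi$ is non-zero on $i_P(W')$ for each non-zero $W'\subseteq\widetilde W$. So $\widetilde W$ embeds in the value of the right adjoint at $\widetilde\Pi$.
\end{remark}

\subsection{Linked Inertial Classes}\label{subsect:linked}

We finish with Theorem~\ref{thm:E}. Let $F=\QQ$.

\begin{recollection}\label{rec:cap}
Each of $\PGSp_4$ and $G_2$ has a cuspidal representation that is a constituent of $i_P(\sigma)$ for some cuspidal datum with $P\neq G$.

For $\PGSp_4$, take a cuspidal representation $\tau$ of $\PGL_2$ with $\varepsilon(1/2,\tau)=1$ and $L(1/2,\tau)=0$, such as that of the elliptic curve of conductor $389$. Induce $\tau\otimes|\cdot|^{1/2}$ from the Siegel parabolic. The Langlands quotient is a cuspidal Saito--Kurokawa representation \cite{PS83}, \cite[Theorem~3.1]{Sch05}.

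For $G_2$, consider the residual cubic unipotent representations attached to the split cubic algebra. They come from the Borel subgroup and have multiplicity one in the residual spectrum \cite[Appendix~III]{MW95}, \cite{Kim96}. Their multiplicities in the discrete spectrum are unbounded \cite{GGJ02}, so some of them are also cuspidal.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For a product of groups $\PGL_n$, pull back to general linear groups and use Recollection~\ref{rec:JS}. Any other $G$ has a standard Levi subgroup $M$ of type $B_2$, $G_2$ or $D_4$.

Since $G$ is adjoint, the center of $M$ is a split torus. So $M$ maps onto its adjoint group on both rational and adelic points. In types $B_2$ and $G_2$, pull back the representations of Recollection~\ref{rec:cap} to $M$ and induce them to $G$. This links two families whose Levi subgroups have different semisimple ranks.

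Let $M$ have type $D_4$, with roots $\pm\epsilon_i\pm\epsilon_j$. Its Weyl group $W_M$ acts on the $\epsilon_i$ by permutations and by even numbers of sign changes. Let $\chi,\psi$ be cubic Hecke characters of conductors $7$ and $181$. Each of these primes is a cube modulo the other, since $181\equiv-1\pmod7$ and $7^6\equiv-1\pmod{181}$. Hence $\psi_7$ and $\chi_{181}$ are trivial. At every other place, the local image of $(\chi,\psi)$ is cyclic. So at each place at least one of
\[
(\chi_1,\chi_2,\chi_3,\chi_4)=(\chi,\psi,\chi\psi,\chi\psi^{-1})
\]
is trivial. As $2\epsilon_i\in X^*(T)$, we can define automorphic characters of $T$ by
\[
\theta_\pm=(\chi_1\circ2\epsilon_1)(\chi_2\circ2\epsilon_2)(\chi_3\circ2\epsilon_3)(\chi_4^{\pm1}\circ2\epsilon_4).
\]

These are conjugate under $W_M$ at every place $v$. If $\chi_{4,v}=1$ they are equal there, and if $\chi_{i,v}=1$ with $i<4$ we change the signs of $\epsilon_i$ and $\epsilon_4$. They are not globally conjugate under $W_M$. Indeed, composing with the cocharacters $2\epsilon_i^\vee$ recovers the four cubic characters, and the eight characters $\chi_i^{\pm1}$ are distinct. A conjugating element would thus have to be a single sign change.

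Finally, let $\eta=\xi\circ2\rho_P$, where $\xi$ is a Hecke character of prime order $\ell>3$. For large $\ell$, the stabilizer of $\eta$ in the Weyl group of $G$ is that of $\rho_P$, namely $W_M$. The characters $\theta_+\eta$ and $\theta_-\eta$ are conjugate at every place, so their inductions share a constituent.

If their families were conjugate, then the two characters themselves would be, because they have finite order and $X_T$ is torsion-free. Separating the parts of order $3$ and $\ell$, we would get an element of $W_M$ taking $\theta_+$ to $\theta_-$. So the two families are linked and lie in different inertial classes.
\end{proof}

\end{document}
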